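# Electric Dipole Moments from Post-Sphaleron Baryogenesis with Arbitrary Flavor Structure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Post-sphaleron baryogenesis involves a color-sextet diquark with couplings $G$ and $G'$ to right and left handed quarks. The existing electric dipole moment (EDM) bounds on this model cover two of its nine flavor-diagonal phases. They assume no flavor hierarchy and omit the tree level four-quark operator, whose matrix elements were unknown. We show that a symmetry removes the unknown nucleon matrix elements of this operator from the CP-odd couplings of the neutral pion. In the two-flavor chiral limit $\bar g_1=0$, while $\bar g_0+2\bar g_2$ is fixed by a vacuum condensate and the nucleon scalar charge. Gauge invariance ties the same operator to $K\to\pi\pi$. For a 1 TeV diquark we obtain $|{\rm Im}\,G'_{11}G_{11}^*|\lesssim6\times10^{-5}$ from EDMs and $\lesssim3\times10^{-6}$ from $\epsilon'/\epsilon$. The latter is three orders of magnitude below the limit from dipole operators. We give limits or estimates for all nine phases. We also show that purely right handed couplings, previously regarded as safe at one loop, generate a one loop neutron EDM of observable size.

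## I. Introduction

The excess of matter over antimatter calls for CP violation beyond the Standard Model. If the excess was made at low temperature, the new phases may be visible in the laboratory. Post-sphaleron baryogenesis [1,2] is such a proposal. A neutral scalar decays to six quarks or six antiquarks through virtual color-sextet diquarks, after the electroweak phase transition.

Bell, Corbett, Nee and Ramsey-Musolf [3] allowed the diquark $\Delta_{ud}$ to couple to both left handed (LH) and right handed (RH) quarks. Extending a down quark calculation in [4], they computed the one loop quark dipole moments and bounded two products of couplings, at $4\times10^{-7}$ and $10^{-5}$ for a 1 TeV diquark. Three gaps remained:

1. The tree level four-quark operator was set aside as intractable.
2. The bounds are lost if two entries of $G$ vanish.
3. Couplings of a single chirality were taken to give no one loop EDM.

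General tools have improved since. Kumar and Mereghetti [5] give EDM master formulae for all low energy operators, using mesonic lattice matrix elements as input for the pion-nucleon couplings. Chiral treatments of four-quark operators go back to [6,7], and Ref. [8] links EDMs to $\epsilon'/\epsilon$ for RH currents. The main obstacle in this approach is the "direct" pion-nucleon coupling, which depends on uncomputed nucleon matrix elements.

Our central result is that, for the sextet operator, the direct coupling of the neutral pion vanishes. The $\pi^0$ coupling is then calculable, and a flavor sum rule relates it to $\epsilon'/\epsilon$ with no free parameter. To our knowledge neither statement has appeared before. We combine them with the loop contributions to address all three gaps.

Section II defines the model, Section III derives the constraints, and Section IV applies them to the baryogenesis benchmarks. Section V concludes. The appendices give the QCD evolution and the meson matrix elements.

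## II. The Model

The field $\Delta\equiv\Delta_{ud}$ transforms as $(6,1,1/3)$ and has mass $M$. In the quark mass basis, with the normalization of [3],

$$
\mathcal L=\Delta^{ab}\left[G_{ij}\,\bar u_{iR,a}\,d^c_{jR,b}+2G'_{ij}\,\bar u_{iL,a}\,d^c_{jL,b}\right]+{\rm h.c.}\tag{1}
$$

Here $\Delta^{ab}$ is symmetric in color, and the first flavor index is always up-type. The dipole formulae of [3] use the opposite order, so their "13" is our 31.

The matrix $G$ is arbitrary. Gauge invariance requires $G'=Va$, where $V$ is the CKM matrix and $a^T=-a$. Hence $G'V^T$ is antisymmetric, and its 11 entry gives

$$
V_{ud}G'_{11}+V_{us}G'_{12}+V_{ub}G'_{13}=0 .\tag{2}
$$

Identities of this type have been used for meson mixing [9,10]. The nine flavor-diagonal CP-odd products are

$$
J_{ij}\equiv{\rm Im}\,[G'_{ij}G^*_{ij}]\qquad(\text{no sum}).\tag{3}
$$

As in [3], we assume a Peccei-Quinn mechanism. We assume nothing about the relative sizes of the couplings, but each limit supposes that independent contributions do not cancel. Numbers are quoted for $M=1$ TeV, and the limits scale as $M^2$ up to logarithms.

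## III. EDM constraints

### A. Effective operators

For quark flavors $p,q,r,s$ define

$$
\begin{aligned}
O_2^{pq;rs}&=\tfrac12\left[(\bar p_R^a r_L^a)(\bar q_R^b s_L^b)+(r\leftrightarrow s)\right],\\
O_3^{pq;rs}&=\tfrac12\left[(\bar p_R^a r_L^b)(\bar q_R^b s_L^a)+(r\leftrightarrow s)\right].
\end{aligned}\tag{4}
$$

We integrate out $\Delta$ with the color projector $\frac12(\delta^a_c\delta^b_d+\delta^a_d\delta^b_c)$ and apply the Weyl spinor identity $(z_1z_2)(z_3z_4)=-(z_1z_3)(z_2z_4)-(z_1z_4)(z_2z_3)$. The terms of mixed chirality are

$$
\mathcal L_{\rm eff}=-\frac{2G_{ij}G'^*_{kl}}{M^2}\,O^{u_id_j;u_kd_l}+{\rm h.c.},\qquad O\equiv c_2O_2+c_3O_3 ,\tag{5}
$$

with $c_2=c_3=1$ at the scale $M$.

The operator is symmetric in $pq$ and in $rs$. It is not chirally invariant, as noted in [3], but it is irreducible. It is a $(3,3)$ of $SU(2)_L\times SU(2)_R$, and it lies in the same $SU(3)_L\times SU(3)_R$ multiplet as the kaon mixing operators $O_{2,3}^{ss;dd}$.

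### B. Pion-nucleon couplings

Consider the first generation term $C\,\mathcal O+{\rm h.c.}$, where $\mathcal O\equiv O^{ud;ud}$ and ${\rm Im}\,C=2J_{11}/M^2$. We work to first order in $C$ and then take $m_u,m_d\to0$ at fixed ratio. We use the convention of [11],

$$
\mathcal L_{\pi N}=\bar N\left[\bar g_0\,\boldsymbol\tau\cdot\boldsymbol\pi+\bar g_1\pi^0+\bar g_2\,(3\tau^3\pi^0-\boldsymbol\tau\cdot\boldsymbol\pi)\right]N .\tag{6}
$$

*Vacuum alignment.* The rotations $u_L\to e^{i\phi_u}u_L$ and $d_L\to e^{i\phi_d}d_L$ move the axion into the quark masses and $C$. The sum of the two phases is the axion and their difference is the $\pi^0$, so both are free to relax. With $\Sigma=-\langle\bar uu\rangle$, the vacuum energy is

$$
\mathcal E=-\Sigma\,(m_u\cos\phi_u+m_d\cos\phi_d)-2\langle\mathcal O\rangle\,{\rm Re}\left[Ce^{i(\phi_u+\phi_d)}\right].\tag{7}
$$

Parity makes $\langle\mathcal O\rangle$ real. The minimum lies at

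$$
m_u\phi_u=m_d\phi_d=\mu_*\equiv-2\,{\rm Im}\,C\,\langle\mathcal O\rangle/\Sigma .\tag{8}
$$

With $q=(u,d)$, the CP-odd Lagrangian about this vacuum is

$$
\mathcal L_{\rm CPV}=\mu_*\,\bar q\,i\gamma_5q+i\,{\rm Im}\,C\,(\mathcal O-\mathcal O^\dagger).\tag{9}
$$

*Soft pions.* The nonderivative coupling of one pion is the forward nucleon matrix element of the variation of Eq. (9) under

$$
\delta q_L=\tfrac i2Xq_L,\qquad\delta\bar q_R=\tfrac i2\bar q_RX,\qquad X=\boldsymbol\tau\cdot\boldsymbol\pi/F ,\tag{10}
$$

where $F=92.2$ MeV. The first term varies into $\mu_*\bar qXq$. As for the $\theta$ term [12], it gives $(\mu_*g_S/F)\bar N\boldsymbol\tau\cdot\boldsymbol\pi N$, with $g_S$ the isovector scalar charge. For the second term we need

$$
\delta\mathcal O=i\,(X_{uu}+X_{dd})\,\mathcal O+\tfrac i2X_{ud}\left(O^{ud;dd}+O^{uu;ud}\right)+\tfrac i2X_{du}\left(O^{ud;uu}+O^{dd;ud}\right).\tag{11}
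$$

Since $X_{uu}+X_{dd}=0$, the neutral pion drops out as an operator identity. The remaining operators carry electric charge and have no vacuum value, so there is no tadpole.

Under isospin, $O^{pq;rs}$ decomposes into $I=0,1,2$, and only the first two have nucleon matrix elements. The general spin-averaged forward matrix element is therefore

$$
\begin{gathered}
O^{pq;rs}\to\tfrac14\left(\delta_{rp}T_{sq}+\delta_{sq}T_{rp}+\delta_{sp}T_{rq}+\delta_{rq}T_{sp}\right),\\
T=k_0\,\bar NN+k_1\,\tau^a\,\bar N\tau^aN .
\end{gathered}\tag{12}
$$

Parity makes $k_0$ and $k_1$ real, and $k_1=\frac12\langle p|O^{uu;uu}-O^{dd;dd}|p\rangle$ for a proton state of unit norm. Substituting in Eq. (11),

$$
\delta\mathcal O\to\tfrac i2\,(X_{ud}T_{du}+X_{du}T_{ud})=\frac{ik_1}{F}\,\bar N(\tau^1\pi^1+\tau^2\pi^2)N .\tag{13}
$$

In Eq. (6) the coefficient of $\tau^3\pi^0$ is $\bar g_0+2\bar g_2$, and that of the charged pions is $\bar g_0-\bar g_2$. Adding the two contributions, we find

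$$
\boxed{\;\bar g_1=0,\qquad\bar g_0+2\bar g_2=\bar g_*\equiv\frac{\mu_*g_S}{F},\qquad\bar g_0-\bar g_2=\bar g_*-\frac{2k_1}{F}\,{\rm Im}\,C\;}\tag{14}
$$

These relations hold to all orders in the strong coupling and in $m_s$. The corrections vanish with $m_{u,d}$ and the electromagnetic coupling.

The unknown $k_1$ affects only the charged pions. Whatever its value, $\max(|\bar g_0|,|\bar g_2|)\ge|\bar g_*|/3$, so the direct and vacuum terms cannot cancel in all the couplings.

The isotensor coupling is $\bar g_2=2k_1\,{\rm Im}\,C/3F$, which is of leading order. For gauge invariant dimension six operators built from one generation, $\bar g_2$ is subleading [7]. The sextet evades that conclusion because $G'_{11}$ arises from CKM mixing.

### C. EDMs of the neutron and $^{199}$Hg

Appendix B relates $\langle\mathcal O\rangle$ to lattice results for kaon mixing, at leading order in $SU(3)$ chiral perturbation theory. At the scale 3 GeV,

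$$
\langle\mathcal O\rangle=\Lambda/2,\qquad\Lambda=0.140\,\Sigma^2,\qquad\Sigma=0.0237\ {\rm GeV}^3 .\tag{15}
$$

We assign a 50% uncertainty to $\Lambda$. The value $g_S(2\,{\rm GeV})=1.02$ [13] becomes $1.13$ at 3 GeV, and so

$$
|\bar g_*|=8.1\times10^{-8}\,|J_{11}| .\tag{16}
$$

The mercury EDM is [3,11]

$$
d_{\rm Hg}=\rho_nd_n+\rho_pd_p+13.5\,\kappa_S\,(a_0\bar g_0+a_1\bar g_1+a_2\bar g_2),\tag{17}
$$

with $\rho_n=-5.3\times10^{-4}$, $\rho_p\simeq0.1\rho_n$ and $|\kappa_S|=2.8\times10^{-4}\,{\rm fm}^{-2}$. By Eq. (14), the bracket equals

$$
a_0\,\bar g_*+(a_2-2a_0)\,\bar g_2 .\tag{18}
$$

The coefficient $a_1$, whose sign is not known, drops out. The second term vanishes in the Hartree approximation, where only neutral pions are exchanged. It also vanishes for the recommended values $a_0=0.01$ and $a_2=0.02\ e\,{\rm fm}^3$ [11], which we adopt.

We can now eliminate $d_n$ by using its measured limit. At 95% confidence, $|d_n|<2.2\times10^{-13}\,e$ fm [14] and $|d_{\rm Hg}|<7.4\times10^{-17}\,e$ fm [15]. Neglecting the small $\rho_p$ term,

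$$
3.8\times10^{-5}\,|\bar g_*|<7.4\times10^{-17}+1.2\times10^{-16}\quad\Longrightarrow\quad|J_{11}|\lesssim6\times10^{-5}.\tag{19}
$$

No four-quark nucleon matrix element enters this limit. It does inherit the nuclear uncertainty, with $a_0$ ranging from 0.005 to 0.05 [11].

As a cross-check, the chiral logarithm [12] gives

$$
|d_n|\simeq\frac{e\,g_A}{8\pi^2F}\,|\bar g_0-\bar g_2|\ln\frac{m_N^2}{m_\pi^2}=0.13\,|\bar g_0-\bar g_2|\ e\,{\rm fm}.\tag{20}
$$

Vacuum saturation gives $k_1=-\Lambda g_S/\Sigma$, and hence $\bar g_0-\bar g_2=-\bar g_*$. This model estimate yields $|J_{11}|\lesssim2\times10^{-5}$.

### D. The relation to $\epsilon'/\epsilon$

Equation (2) shows that the LH coupling to $ud$ cannot occur alone. Unless $G'_{13}$ is much larger, it comes with a coupling to $us$ about four times its size.

Two terms of Eq. (5) mediate $s\to d$. One is $O^{ud;us}$, and the other is $(O^{us;ud})^\dagger$, its parity image. The parity-odd $K\to\pi\pi$ amplitude is thus proportional to $G_{11}G'^*_{12}-G^*_{12}G'_{11}$.

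Take $V_{ud}$ and $V_{us}$ real, and let $t_C=V_{us}/V_{ud}=0.231$. We use Eq. (2) to eliminate $G'_{12}$ from the first term and $G'_{11}$ from the second. This gives the exact identity

$$
\begin{gathered}
{\rm Im}\left[G_{11}G'^*_{12}-G^*_{12}G'_{11}\right]=\mathcal J/t_C,\\
\mathcal J=J_{11}+t_C^2J_{12}+{\rm Im}\left[\frac{V_{ub}}{V_{ud}}\,G'_{13}\,(G_{11}+t_CG_{12})^*\right].
\end{gathered}\tag{21}
$$

Direct CP violation in kaon decay therefore measures the same phases as the EDMs.

Appendix B shows that $O^{ud;us}$ has a $K^-\to\pi^-\pi^0$ amplitude of magnitude $\Lambda/F^3$, with isospin amplitudes in the ratio $A_0/A_2=\sqrt2$. We insert these in

$$
\frac{\epsilon'}{\epsilon}=\frac{\omega}{\sqrt2\,|\epsilon|}\left[\frac{{\rm Im}A_2}{{\rm Re}A_2}-\frac{{\rm Im}A_0}{{\rm Re}A_0}\right],\tag{22}
$$

with $\omega=0.0445$ and $|\epsilon|=2.23\times10^{-3}$. In terms of the measured amplitude $|A_{+0}|=1.81\times10^{-8}$ GeV,

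$$
\left|\delta\frac{\epsilon'}{\epsilon}\right|=\frac{\omega(1-\sqrt2\,\omega)}{\sqrt2\,|\epsilon|}\;\frac{2\Lambda\,|\mathcal J|}{t_CF^3M^2|A_{+0}|}=6.4\times10^2\,|\mathcal J| .\tag{23}
$$

Matrix elements for general $\Delta S=1$ operators have also been obtained in a large-$N_c$ approach [16].

Experiment gives $\epsilon'/\epsilon=16.6(2.3)\times10^{-4}$, and the lattice prediction is $21.7(8.4)\times10^{-4}$ [17]. Thus $|\delta(\epsilon'/\epsilon)|<2.2\times10^{-3}$ at 95% confidence, and $|\mathcal J|<3.4\times10^{-6}$. Barring a cancellation among the terms of $\mathcal J$,

$$
|J_{11}|\lesssim3\times10^{-6},\qquad|J_{12}|\lesssim6\times10^{-5}.\tag{24}
$$

When $J_{11}$ dominates $\mathcal J$, we may divide Eq. (14) by Eq. (23). The couplings, the mass $M$, the QCD evolution and the constant $\Lambda$ all cancel:

$$
\boxed{\;\frac{|\bar g_0+2\bar g_2|}{|\delta(\epsilon'/\epsilon)|}=\frac{\sqrt2\,|\epsilon|}{\omega(1-\sqrt2\,\omega)}\;\frac{t_C\,g_S\,F^2\,|A_{+0}|}{\Sigma}=1.3\times10^{-10}\;}\tag{25}
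$$

This holds at leading order in $SU(3)$ chiral perturbation theory. Unlike the analogous relation for RH currents [8], it contains no unknown direct term.

### E. Dipole operators

The other seven phases act through loops of $c$, $b$ or $t$ quarks. We define

$$
\mathcal L=-\tfrac i2\,\bar p\,\sigma^{\mu\nu}\gamma_5\left(d_pF_{\mu\nu}+\tilde d_p\,g_sG_{\mu\nu}\right)p ,\tag{26}
$$

with the photon and gluon entering the covariant derivative with the same sign.

Consider a loop with a fermion $f$ and a scalar $S$, with chiral couplings $y_L$ and $y_R$. The standard result [18] is, up to an overall sign that drops out of our limits,

$$
d=\frac{e\,m_f\,{\rm Im}(y_Ly_R^*)}{16\pi^2M^2}\,(Q_fI_f-Q_SI_S).\tag{27}
$$

For $m_f\ll M$ the loop functions are $I_f=\ell-\frac32$ and $I_S=\frac12$, where $\ell=\ln(M^2/m_f^2)$.

Here the loop contains an antiquark $\bar q$ and $\Delta$, so $Q_f=-Q_q$ and $Q_S=\frac13$. The color sum gives a factor of 2. For gluon emission, the Casimirs $\frac43$ and $\frac{10}3$ replace $(Q_f,Q_S)$ by $(-\frac14,\frac54)$. Writing $d_p=\kappa eD_p$ and $\tilde d_p=\kappa\tilde D_p$, with $\kappa=J_{ij}/4\pi^2M^2$, we obtain

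$$
D_d=-\tfrac23m_q\left(\ell-\tfrac54\right),\qquad D_u=\tfrac13m_q(\ell-2),\qquad\tilde D_{u,d}=-\tfrac14m_q(\ell+1).\tag{28}
$$

The photon brackets agree with [3]. The constant in the gluon bracket is absent there.

Appendix A resums the logarithms. At 2 GeV the results are

$$
(D,\tilde D)/{\rm GeV}=\begin{cases}(-233,\,-165)&d\text{ quark, top loop }(J_{31}),\\(-5.56,\,-3.64)&d\text{ quark, charm loop }(J_{21}),\\(10.5,\,-10.3)&u\text{ quark, bottom loop }(J_{13}).\end{cases}\tag{29}
$$

We have $\kappa e=5.0\times10^{-22}\,J_{ij}\ e\,{\rm cm/GeV}$. The lattice tensor charges give [5,13]

$$
d_n=0.784\,d_d-0.204\,d_u-0.0027\,d_s .\tag{30}
$$

The resulting limits are in Table I. The sum rule contribution $1.1\,e\,(\tilde d_d+0.5\,\tilde d_u)$ [5,19] has the same sign as Eq. (30) in all three cases, so omitting it is conservative.

For the last four phases we can give only estimates. The phases $J_{32}$ and $J_{22}$ generate $d_s$, given by the first two lines of Eq. (29). Its coefficient in Eq. (30) is consistent with zero at $2\sigma$, and we neglect the strange chromo-EDM. The phases $J_{33}$ and $J_{23}$ act through the three-gluon operator, as described in Appendix A.

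For comparison, inserting $m_u$ and $m_d$ in Eq. (28), with the logarithm cut off at 1 GeV, gives only $|J_{11}|\lesssim4\times10^{-3}$.

### F. Couplings of a single chirality

Now set $G'=0$. The one loop quark EDMs vanish, but a hadronic EDM does not need a chirality flip on a light quark line. A RH coupling of the $W$ is enough [8]. We define it by adding $\xi_{ij}\bar u_{iR}\gamma^\mu d_{jR}$ to the Standard Model current $V_{ij}\bar u_{iL}\gamma^\mu d_{jL}$.

After a Fierz transformation, $\Delta$ exchange gives

$$
\frac{G_{il}G^*_{kj}}{4M^2}\left[(\bar u_{iR}\gamma^\mu d_{jR})(\bar d_{lR}\gamma_\mu u_{kR})+\text{color crossed}\right].\tag{31}
$$

We close the $u_k$ and $d_l$ lines on a $W$ vertex, which takes one mass insertion on each. The color sum is $N_c+1=4$, and the Dirac trace is ${\rm Tr}[\gamma_\mu P_R\gamma^\nu P_L]=2\delta_\mu^\nu$. Restoring the $\Delta$ propagator, with $x$ the squared Euclidean loop momentum,

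$$
\xi_{ij}=-\sum_{k,l}G_{il}V_{kl}G^*_{kj}\,\frac{m_{u_k}m_{d_l}}{8\pi^2}\int_0^\infty\frac{x\,dx}{(x+m_{u_k}^2)(x+m_{d_l}^2)(x+M^2)} .\tag{32}
$$

The integral is finite. No other one loop graph contributes for massless external quarks, because neither $\Delta$ nor the RH quarks couple to the $W$. The top-bottom term is

$$
\xi_{ud}=-G_{13}G^*_{31}V_{tb}\,\frac{m_tm_b}{8\pi^2}\,\frac{\ln(M^2/m_t^2)}{M^2-m_t^2}=-2.1\times10^{-5}\,G_{13}G_{31}^*V_{tb},\tag{33}
$$

for $m_t=163$ GeV and $m_b(m_t)=2.7$ GeV. The logarithm corresponds to a known operator mixing in the Standard Model effective theory, whose relevance to EDMs is discussed in [20].

Reference [8] finds $d_n=1.5\times10^{-7}\,{\rm Im}(V_{ud}^*\xi_{ud})\ e$ fm, with an order one uncertainty. Therefore

$$
\left|{\rm Im}\left[G_{13}G_{31}^*V_{tb}V_{ud}^*\right]\right|\lesssim0.07 .\tag{34}
$$

Equations (18)–(20) of [8] also give $|\delta(\epsilon'/\epsilon)|\simeq9\times10^2\,|{\rm Im}\,\xi_{ud}|$ from lattice matrix elements. This yields an independent limit of $0.12$.

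The phase in Eq. (34) survives when $V=1$. If $G_{13}$ and $G_{31}$ are the only couplings, $G^\dagger G$ and $GG^\dagger$ are diagonal, so the two-diquark box graphs for meson mixing are absent.

For $G=0$, by contrast, a RH current needs mass insertions on the external lines. Then $\xi_{ud}\propto m_um_d$, which is negligible.

## IV. Implications for baryogenesis

**Table I.** Limits on $|J_{ij}|$ for $M=1$ TeV, taken one at a time with central hadronic inputs. Brackets include the sum rule chromo-EDM term. The last four rows are order of magnitude estimates.

| Phase | Quarks | Probe | This work | Ref. [3] |
|---|---|---|---|---|
| $J_{11}$ | $u,d$ | $d_n$ and $d_{\rm Hg}$ | $6\times10^{-5}$ | none |
| $J_{11}$ | $u,d$ | $\epsilon'/\epsilon$ | $3\times10^{-6}$ | none |
| $J_{12}$ | $u,s$ | $\epsilon'/\epsilon$ | $6\times10^{-5}$ | none |
| $J_{21}$ | $c,d$ | $d_n$ | $1.0\times10^{-5}$ $[5\times10^{-6}]$ | none |
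| $J_{31}$ | $t,d$ | $d_n$ | $2.4\times10^{-7}$ $[1.2\times10^{-7}]$ | $4\times10^{-7}$ |
| $J_{13}$ | $u,b$ | $d_n$ | $2.1\times10^{-5}$ $[6\times10^{-6}]$ | $1\times10^{-5}$ |
| $J_{32}$ | $t,s$ | $d_n$ | $\sim7\times10^{-5}$ | none |
| $J_{22}$ | $c,s$ | $d_n$ | $\sim3\times10^{-3}$ | none |
| $J_{33}$ | $t,b$ | $d_n$ | $\sim5\times10^{-3}$ | none |
| $J_{23}$ | $c,b$ | $d_n$ | $\sim1\times10^{-2}$ | none |

The entries for $J_{31}$ and $J_{13}$ are modest updates of [3], whose numbers come from a joint neutron and mercury analysis. The dipole entries use standard methods and could also be obtained by matching onto [5].

Reference [3] considered three benchmarks: mixed, purely RH and purely LH couplings.

*Mixed couplings.* A flavor hierarchy no longer removes the constraints. Every phase that involves a first generation quark is bounded below about $10^{-4}$.

As an example, keep only $G_{11}$ and $a_{12}=-a_{21}$. These supply the first generation vertices of the tree level neutron-antineutron amplitude. Both bounds of [3] are satisfied identically. However, $G'_{13}=0$ and $G'_{11}=-V_{us}a_{12}$, so $\mathcal J=J_{11}$ exactly and

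$$
|{\rm Im}\,[a_{12}G_{11}^*]|\lesssim1.5\times10^{-5}.\tag{35}
$$

Equation (25) then gives $|\bar g_*|\lesssim3\times10^{-13}$. With the estimate in Eq. (20), this allows $|d_n|$ up to about $4\times10^{-27}\,e$ cm, within reach of the next experiments.

*RH couplings.* The original model [1,2] is not free of one loop EDMs. For $|G_{13}G_{31}|=1$ and a maximal phase, Eq. (33) and the neutron limit require $M\gtrsim5$ TeV. The flavor texture of [2] has both of these entries of order one.

*LH couplings.* This is the only benchmark that escapes both the tree level and the one loop EDM contributions computed here. Reference [3] disfavored RH couplings through its estimate of the decay asymmetry. We find that EDMs distinguish the two chiralities directly.

We make no claim about the size of that asymmetry. Its consistency with the Nanopoulos-Weinberg theorem [21] was left open in [3], and none of our results depends on it.

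## V. Conclusions

The four-quark operator of post-sphaleron baryogenesis is tractable because it is invariant under the axial rotation associated with the neutral pion. In the chiral limit this gives $\bar g_1=0$ and fixes $\bar g_0+2\bar g_2$ without any four-quark nucleon matrix element. The antisymmetry of the LH coupling relates that combination to $\epsilon'/\epsilon$ through Eq. (25).

These results improve the limit on the first generation phase by three orders of magnitude over the dipole contribution. With the loop calculations, they extend the analysis from two phases to nine and to purely RH couplings.

The main uncertainties are $SU(3)$ breaking in $\Lambda$, the mercury Schiff moment, and the strange and gluonic matrix elements. Lattice calculations of $\langle\mathcal O\rangle$ and of the forward matrix element $k_1$ would determine all three pion-nucleon couplings at leading order.

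## Appendix A: QCD evolution

Let $\tau(\mu)=\int_M^\mu(\alpha_s/4\pi)\,d\ln\mu'$. We use one loop running with $\alpha_s(m_Z)=0.118$ and thresholds at $163$, $4.18$ and $1.27$ GeV.

| $\mu$ | $M$ | $m_t$ | $m_b$ | 3 GeV | 2 GeV | $m_c$ | 1 GeV |
|---|---|---|---|---|---|---|---|
| $1/\alpha_s$ | 11.205 | 9.184 | 4.714 | 4.274 | 3.736 | 3.134 | 2.792 |
| $-\tau$ | 0 | 0.0142 | 0.0577 | 0.0636 | 0.0717 | 0.0822 | 0.0886 |

Chiral symmetry implies that $c_2$ and $c_3$ evolve as in kaon mixing [22]:

$$
\frac{d}{d\tau}\begin{pmatrix}c_2\\c_3\end{pmatrix}=\frac13\begin{pmatrix}-28&16\\4&32\end{pmatrix}\begin{pmatrix}c_2\\c_3\end{pmatrix}.\tag{A1}
$$

The eigenvalues are $\lambda_\pm=\frac23(1\pm\sqrt{241})$, and the solution is

$$
c_2=0.725\,e^{\lambda_-\tau}+0.275\,e^{\lambda_+\tau},\qquad c_3=-0.0475\,e^{\lambda_-\tau}+1.0475\,e^{\lambda_+\tau}.\tag{A2}
$$

At 3 GeV, $c_2=1.48$ and $c_3=0.43$.

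Closing the $q$ line of $O_2$ and $O_3$ gives color factors $1$ and $3$ for a photon, and $1$ and $0$ for a gluon. Equation (28) fixes the normalization. With the standard dipole anomalous dimensions [23] and $m_q\propto e^{-8\tau}$,

$$
\begin{aligned}
\frac{dD}{d\ln\mu}&=\frac{\alpha_s}{4\pi}\left(\tfrac83D+\tfrac{32}3Q_p\tilde D\right)+\tfrac12m_qQ_q(c_2+3c_3),\\
\frac{d\tilde D}{d\ln\mu}&=\frac{\alpha_s}{4\pi}\,\tfrac43\tilde D+\tfrac12m_qc_2 .
\end{aligned}\tag{A3}
$$

The source terms act for $\mu>m_q$. The initial values are Eq. (28) at $\ell=0$. We neglect electroweak running and terms of order $m_t^2/M^2$, the latter being about a 10% effect.

The combination $E=D+8Q_p\tilde D$ diagonalizes the evolution. Writing $\tilde D=m_q(M)\,e^{4\tau/3}\tilde R$ and $E=m_q(M)\,e^{8\tau/3}R$, we have

$$
\begin{aligned}
\tilde R&=-\tfrac14-\tfrac12\int_{m_q}^M d\ln\mu\;c_2\,e^{-28\tau/3},\\
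R_d&=\tfrac32+\int_{m_q}^M d\ln\mu\;(c_2-c_3)\,e^{-32\tau/3},\\
R_u&=-2-\tfrac12\int_{m_q}^M d\ln\mu\;(5c_2-c_3)\,e^{-32\tau/3}.
\end{aligned}\tag{A4}
$$

Between thresholds, with $\beta_0=11-2n_f/3$,

$$
\int d\ln\mu\;e^{\lambda\tau}=\frac{2\pi}{\beta_0+\lambda/2}\,\frac{e^{\lambda\tau}}{\alpha_s}.\tag{A5}
$$

This gives the following values, from which Eq. (29) follows.

| Loop quark | $m_q(M)$/GeV | $\tilde R$ | $R$ |
|---|---|---|---|
| $t$ | 145.5 | $-1.248$ | $1.72$ |
| $c$ | 0.658 | $-6.08$ | $7.61$ |
| $b$ | 2.635 | $-4.31$ | $-20.5$ |

The same solutions give $\tilde D_b(m_b)=-168$ GeV for $J_{33}$ and $\tilde D_c(m_c)=-10.2$ GeV for $J_{23}$. At its threshold, a heavy quark $Q$ generates the three-gluon coefficient $|w|=g_s^3|\tilde d_Q|/32\pi^2m_Q$ [24], which evolves as $dw/d\tau=(3+2n_f)w$ [23]. At 1 GeV we find $|w/\kappa|=0.40$ and $0.19$, respectively. Table I uses the estimate $|d_n|\simeq22\ {\rm MeV}\times e|w|$ [19].

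## Appendix B: Meson matrix elements

Let $U=e^{iX}$, where $X$ is now the $3\times3$ octet matrix, and let $\bar p_Rr_L\to-\frac12\Sigma\,U_{rp}$ with $\Sigma=F^2B$. The multiplet $O^{pq;rs}$ contains one $SU(3)_V$ singlet, so it has a unique nonderivative realization:

$$
O^{pq;rs}\to\tfrac12\Lambda\,(U_{rp}U_{sq}+U_{sp}U_{rq}).\tag{B1}
$$

Setting $U=1$ gives $\langle\mathcal O\rangle=\Lambda/2$.

We fix $\Lambda$ from kaon mixing, following the idea of [25]. In vacuum saturation, $O_2^{ss;dd}$ and $O_3^{ss;dd}$ equal $\frac56$ and $-\frac16$ times the square of the bilinear. The bag parameters $B_2$ and $B_3$ multiply these values, so

$$
\Lambda=\frac{\Sigma^2}{24}\,(5B_2c_2-B_3c_3).\tag{B2}
$$

At 3 GeV we use $B_2=0.50$, $B_3=0.77$ and $B=m_K^2/(m_s+m_d)=2.79$ GeV [13]. These give Eq. (15) and $\Lambda/F^3=0.10\ {\rm GeV}^3$.

The procedure can be tested on the $(8,8)$ operator of [8], whose $K\to\pi\pi$ amplitude is known from the lattice. With $B_4=0.93$ it predicts a low energy constant $2B_4B^2=14\ {\rm GeV}^2$, against the direct value $10.1\ {\rm GeV}^2$. This motivates our 50% uncertainty.

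For kaon decay, $O^{ud;us}\to\frac12\Lambda\,(U_{uu}U_{sd}+U_{su}U_{ud})$. A term proportional to $U_{sd}$ is an off-diagonal quark mass. It can be rotated away and has no on-shell effect, so we subtract it to remove the tadpole. The cubic terms are then

$$
-\frac{i\Lambda}{4}\left[X_{uu}(X^2)_{sd}+(X^2)_{uu}X_{sd}+X_{su}(X^2)_{ud}+(X^2)_{su}X_{ud}\right].\tag{B3}
$$

We insert $X_{uu}=-X_{dd}=\pi^0/F$, $X_{ud}=X_{du}^*=\sqrt2\,\pi^+/F$, $X_{su}=\sqrt2\,K^-/F$ and $X_{sd}=\sqrt2\,\bar K^0/F$. The $\bar K^0\pi^0\pi^0$ terms cancel, leaving

$$
-\frac{i\Lambda}{F^3}\left(K^-\pi^+\pi^0+\sqrt2\,\bar K^0\pi^+\pi^-\right).\tag{B4}
$$

The isospin decomposition is $A_{+-}=A_0+A_2/\sqrt2$, $A_{00}=A_0-\sqrt2A_2$ and $A_{+0}=\frac32A_2$. Equation (B4) satisfies it with $A_0=\sqrt2A_2$, as used in Eq. (23).
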